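# Harmonic 3-forms on aligned homogeneous spaces: a corrected criterion with a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lauret and Will stated a criterion for the canonical closed 3-form $H_Q$ on an aligned compact homogeneous space to be harmonic for a diagonal invariant metric. As stated, the criterion is false in both directions, already on $\mathrm{SU}(2)^3/\Delta\mathrm U(1)$. We give a short proof of the correct necessary and sufficient condition. It covers all their spaces, metrics and forms, and does not need their hypothesis on the isotropy representation. For a normal metric $g_b$ we recover the original criterion, and show that it says that $Q$, $g_b$ and the Killing form are linearly dependent.

## 1. Statements

### 1.1 Setting

The objects below are those of [LW1]. Let $G$ be a compact connected semisimple Lie group and $K$ a closed connected subgroup. Write $\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_s$ as a sum of simple ideals, with projections $\pi_i$. Let $B$ denote Killing forms, and put $\langle\cdot,\cdot\rangle=-B_{\mathfrak g}|_{\mathfrak k\times\mathfrak k}$. We assume that $G/K$ is *aligned*: there are $c_1,\dots,c_s>0$ with

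$$-B_{\mathfrak g_i}(\pi_iZ,\pi_iW)=\langle Z,W\rangle/c_i\qquad(Z,W\in\mathfrak k).$$

In particular $\pi_i(\mathfrak k)\cong\mathfrak k$.

The algebra $\mathfrak k$ is the orthogonal sum of its centre $\mathfrak k_0$ and its simple ideals $\mathfrak k_1,\dots,\mathfrak k_r$. There are constants $\lambda_l$, with $\lambda_0=0$, such that $-B_{\mathfrak k}(Z,W)=\lambda_l\langle Z,W\rangle$ for $Z\in\mathfrak k_l$ and $W\in\mathfrak k$. Put $\Lambda=\{\lambda_l:\mathfrak k_l\neq0\}$.

Fix a bi-invariant metric $g_b=-\sum z_iB_{\mathfrak g_i}$ with $z_i>0$. Put $m_i=z_i/c_i$ and $M_j=m_1+\dots+m_j$. We scale $g_b$ so that $M_s=1$. This affects neither harmonicity nor condition (LW) below.

Regard $\mathbb R^s$ as an algebra under the coordinatewise product, identifying scalars with constant vectors. For $u\in\mathbb R^s$ and $X\in\mathfrak g$, put

$$E(u)=\sum_i m_i\,u(i),\qquad uX=\sum_i u(i)\,\pi_iX .$$

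Then, for $X,Y\in\mathfrak g$ and $Z,W\in\mathfrak k$,

$$[uX,vY]=uv[X,Y],\qquad g_b(uZ,vW)=E(uv)\langle Z,W\rangle. \tag{1}$$

For $1\le j\le s-1$, let

$$A_j=-\frac{M_j}{m_{j+1}},\qquad \eta_j=(\underbrace{1,\dots,1}_{j},A_j,0,\dots,0),\qquad n_j=E(\eta_j^2)=\frac{M_jM_{j+1}}{m_{j+1}}.$$

Directly from these definitions,

$$E(\eta_j)=0,\qquad \eta_j\eta_k=\eta_j\ \ (j<k),\qquad \eta_j^3=(1+A_j)\eta_j^2-A_j\eta_j, \tag{2}$$

$$\frac1{n_j}=\frac1{M_j}-\frac1{M_{j+1}},\qquad \frac{A_j}{n_j}=-\frac1{M_{j+1}}. \tag{3}$$

So $1,\eta_1,\dots,\eta_{s-1}$ is an orthogonal basis of $\mathbb R^s$ for the inner product $E(uv)$.

**The metrics.** For $i\le s$, let $\mathfrak p_i$ be the orthogonal complement of $\pi_i(\mathfrak k)$ in $\mathfrak g_i$. Let $\mathfrak p_{s+j}=\eta_j\mathfrak k$. By (1), the $g_b$-orthogonal complement of $\mathfrak k$ is the orthogonal sum $\mathfrak p=\mathfrak p_1\oplus\dots\oplus\mathfrak p_{2s-1}$. We consider the invariant metrics

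$$g=x_1\,g_b|_{\mathfrak p_1}+\dots+x_{2s-1}\,g_b|_{\mathfrak p_{2s-1}},\qquad x_1,\dots,x_{2s-1}>0,$$

and abbreviate $t_j=x_{s+j}$.

**The forms.** Let $Q=\sum y_iB_{\mathfrak g_i}$ with $\sum y_i/c_i=0$, so that $Q|_{\mathfrak k\times\mathfrak k}=0$. It defines the invariant 3-form

$$H_Q(X,Y,U)=Q([X,Y],U)+\sum_{\rm cyc}Q([X,Y]_{\mathfrak k},U)\qquad(X,Y,U\in\mathfrak p).$$

Put $q(i)=y_i/z_i$, so that $Q(X,Y)=-g_b(X,qY)$, and

$$C_j=E(q\eta_j)=\frac{y_1}{c_1}+\dots+\frac{y_j}{c_j}+A_j\frac{y_{j+1}}{c_{j+1}}.$$

### 1.2 Previous work

Lauret and Will [LW1] introduced aligned spaces and proved that the forms $H_Q$ represent all of $H^3(G/K,\mathbb R)$. Their main theorem [LW1, Theorems 1.1 and 7.4] assumes:

> **(R)** No irreducible component of $\mathfrak p_1,\dots,\mathfrak p_s$ is equivalent to a simple ideal of $\mathfrak k$, and none is trivial if $\mathfrak k_0\ne0$.

Put $\mathrm{Cas}_0=\sum_l\lambda_l\dim\mathfrak k_l$ and

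$$a_j=\frac{\dim\mathfrak k/c_{j+1}-\mathrm{Cas}_0}{x_{j+1}^2}+\frac{\mathrm{Cas}_0}{t_j^2},\qquad b_j=\sum_{i\le j}\Big(\frac{\dim\mathfrak k/c_i-\mathrm{Cas}_0}{x_i^2}+\frac{\mathrm{Cas}_0}{t_i^2}\Big).$$

Their theorem asserts that, under (R), $H_Q$ is $g$-harmonic if and only if, for all $1\le j<k\le s-1$,

$$t_k\big(a_kA_k+b_k+2\,\mathrm{Cas}_0\,(t_j^{-2}-t_k^{-2})\big)C_j=t_j(a_jA_j+b_j)C_k. \tag{LW}$$

The case $s=2$ is used in [LW2, Gu], and a consequence for general $s$ is quoted in [La]. I know of no other proof and of no earlier correction.

### 1.3 What is new

**The assertion above cannot be proved as printed, because it is false.** Section 4 gives counterexamples, the first by a direct calculation independent of our theorem. We prove the corrected statement instead, in full generality.

For $\lambda\in\mathbb R$, define $\rho,\chi_j\in\mathbb R^s$ by

$$\rho(i)=\frac{1-\lambda c_i}{z_ix_i^2},\qquad \chi_j=\rho\,\eta_j+\lambda\Big(\sum_{\alpha\le j}\frac{\eta_\alpha^2}{n_\alpha t_\alpha^2}+A_j\frac{\eta_j^2}{n_jt_j^2}\Big).$$

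For $j<k$, put

$$\begin{aligned}
\varepsilon_{jk}&=\frac{t_j^{-2}-t_k^{-2}}{M_{j+1}}+\sum_{j<\alpha<k}\frac{(t_\alpha^{-1}-t_k^{-1})^2}{n_\alpha},\\
L_{jk}(\lambda)&=t_k\big(E(\chi_k)+2\lambda(t_j^{-2}-t_k^{-2})\big)C_j-t_jE(\chi_j)C_k,\\
R_{jk}(\lambda)&=(t_k-t_j)E(q\chi_j)+\lambda t_k\varepsilon_{jk}C_j .
\end{aligned}$$

**Theorem.** *Let $G/K$ be any aligned space, not necessarily satisfying (R). Then $H_Q$ is $g$-harmonic if and only if*

$$L_{jk}(\lambda)+R_{jk}(\lambda)=0\qquad\text{for all }\lambda\in\Lambda\text{ and }1\le j<k\le s-1 .$$

To compare the two criteria, note that

$$E(\chi_j)=\sum_{i=1}^s\frac{1/c_i-\lambda}{x_i^2}\,\eta_j(i)+\lambda\Big(\sum_{\alpha\le j}t_\alpha^{-2}+A_jt_j^{-2}\Big). \tag{4}$$

For $\mathfrak k\ne0$, let $\bar\lambda=\mathrm{Cas}_0/\dim\mathfrak k$, a weighted mean of $\Lambda$. At $\lambda=\bar\lambda$, the expression (4) equals $(a_jA_j+b_j)/\dim\mathfrak k$. Hence (LW) is exactly the equation $L_{jk}(\bar\lambda)=0$. It omits $R_{jk}$, and it averages conditions that must hold separately.

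**Corollary.** *Without assuming (R), condition (LW) is equivalent to the $g$-harmonicity of $H_Q$ in each of these cases:*

* *(a) $s\le2$ or $\mathfrak k=0$. Here both always hold.*
* *(b) $t_1=\dots=t_{s-1}$ and $\Lambda$ has one element, as when $\mathfrak k\neq0$ is simple or abelian.*
* *(c) $g=g_b$ and $\mathfrak k\ne0$. Here both hold if and only if the bilinear forms $Q$, $g_b$, $B_{\mathfrak g}$ on $\mathfrak g$ are linearly dependent.*

Part (a) confirms, as far as harmonicity is concerned, the suggestion in the introduction of [LW2] that (R) might be unnecessary.

## 2. Proof of the theorem

Put $H=-H_Q$, and let $F(X,Y,U)=g_b([X,Y],U)$, an alternating form on $\mathfrak g$. The indices $i,i'$ run over $1,\dots,s$, and $j,k,\alpha,\beta$ run over $1,\dots,s-1$.

### Step 1. Harmonicity is the symmetry of one bilinear form

We first recall from [LW1] why $H_Q$ is closed. Consider the left-invariant 2-form $\theta(X,Y)=Q(X,Y_{\mathfrak k})-Q(X_{\mathfrak k},Y)$ on $G$. It is $\mathrm{Ad}(K)$-invariant, and $\iota_Z\theta=-Q(Z,\cdot)$ for $Z\in\mathfrak k$. Hence $\iota_Zd\theta=-d\iota_Z\theta=-Q(Z,[\cdot,\cdot])$. The closed form $Q([\cdot,\cdot],\cdot)+d\theta$ therefore descends to $G/K$, and on $\mathfrak p$ it equals $H_Q$.

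Let $\{e_\mu\}$ be a $g$-orthonormal basis of $\mathfrak p$ adapted to its decomposition. Define the $\mathrm{Ad}(K)$-invariant bilinear form

$$S(X,Y)=\sum_{\mu,\nu}g([e_\mu,e_\nu]_{\mathfrak p},X)\,H(e_\mu,e_\nu,Y).$$

An invariant 2-form $\omega$ satisfies $d\omega(X,Y,U)=-\sum_{\rm cyc}\omega([X,Y]_{\mathfrak p},U)$. Pairing tensors by full contraction, we get

$$g(H,d\omega)=-3\,g(S,\omega).$$

Since $G/K$ is compact and $d^*H$ is invariant, $H$ is coclosed if and only if this vanishes for every invariant $\omega$. The skew part of $S$ is one such $\omega$. Hence **$H_Q$ is harmonic if and only if $S$ is symmetric.**

For $X\in\mathfrak p_n$, the first factor in the definition of $S$ is $x_nF(e_\mu,e_\nu,X)$. So we have to contract $F$ with $H$.

### Step 2. The values of $F$ and $H$

Since $Q=-g_b(\cdot,q\,\cdot)$,

$$H(X,Y,U)=F(X,Y,qU)+\sum_{\rm cyc}F\big(X,Y,(qU)_{\mathfrak k}\big). \tag{5}$$

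Here $(qU)_{\mathfrak k}=0$ for $U\in\mathfrak p_i$. By (1), $(q\eta_kW)_{\mathfrak k}=C_kW$ for $W\in\mathfrak k$.

Let $\mathfrak v=\bigoplus_j\eta_j\mathfrak k$ and $\mathfrak h=\mathfrak k\oplus\mathfrak v=\bigoplus_i\pi_i(\mathfrak k)$. We have $[\mathfrak h,\mathfrak p_i]\subset\mathfrak p_i$, and $[\mathfrak p_i,\mathfrak p_{i'}]=0$ for $i\ne i'$. Also $q$ preserves $\mathfrak h$ and each $\mathfrak p_i$. So, for arguments taken from $\mathfrak p_1,\dots,\mathfrak p_s,\mathfrak v$:

> $(*)$ Both $F$ and $H$ vanish if some $\mathfrak p_i$ contains exactly one of the three arguments.

Put $w_k=q\eta_k+C_k\in\mathbb R^s$. The remaining values are read off from (1) and (5). For $X,Y,U\in\mathfrak p_i$ and $W\in\mathfrak k$,

$$\begin{aligned}
H(X,Y,U)&=q(i)\,F(X,Y,U),\\
F(X,Y,\eta_kW)&=\eta_k(i)\,F(X,Y,W),\\
H(X,Y,\eta_kW)&=w_k(i)\,F(X,Y,W).
\end{aligned} \tag{6}$$

For $Z,Z',W\in\mathfrak k$,

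$$\begin{aligned}
F(\eta_\alpha Z,\eta_\beta Z',\eta_kW)&=E(\eta_\alpha\eta_\beta\eta_k)\,F(Z,Z',W),\\
H(\eta_\alpha Z,\eta_\beta Z',\eta_kW)&=E(\eta_\alpha\eta_\beta w_k+C_\alpha\eta_\beta\eta_k+C_\beta\eta_\alpha\eta_k)\,F(Z,Z',W).
\end{aligned} \tag{7}$$

### Step 3. The contractions are Killing forms

Let $\mathfrak a$ be $\mathfrak k$ or one of the $\mathfrak p_i$, with $g_b$-orthonormal basis $\{f_\mu\}$. For $X\in\mathfrak g$ and $W\in\mathfrak k$, put

$$T_{\mathfrak a}(X,W)=\sum_{\mu,\nu}F(f_\mu,f_\nu,X)F(f_\mu,f_\nu,W)=-\sum_\mu g_b\big([X,[W,f_\mu]],f_\mu\big).$$

The second equality holds because $\operatorname{ad}W$ preserves $\mathfrak a$. For $Z\in\mathfrak k_l$, $\lambda=\lambda_l$ and $X\in\mathfrak p_i$, we get

$$T_{\mathfrak k}(Z,W)=\lambda\langle Z,W\rangle,\qquad T_{\mathfrak p_i}(Z,W)=\Big(\frac1{c_i}-\lambda\Big)\langle Z,W\rangle,\qquad T_{\mathfrak p_i}(X,W)=0. \tag{8}$$

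The first identity is the definition of $\lambda$. For the second, subtract the trace of $-\operatorname{ad}Z\operatorname{ad}W$ on $\pi_i(\mathfrak k)$ from its trace on $\mathfrak g_i$. For the third, $\operatorname{ad}X\operatorname{ad}W$ has trace $B_{\mathfrak g_i}(X,\pi_iW)=0$ on $\mathfrak g_i$, and it maps $\pi_i(\mathfrak k)$ into $\mathfrak p_i$.

Now take $X$ and $Y$ each from one of the summands $\mathfrak p_1,\dots,\mathfrak p_{2s-1}$. There are three cases for $S(X,Y)$.

*Both lie in the same $\mathfrak p_i$.* By $(*)$ and (6), for each pair $\mu,\nu$, the restrictions of $F(e_\mu,e_\nu,\cdot)$ and $H(e_\mu,e_\nu,\cdot)$ to $\mathfrak p_i$ are multiples of one linear form. So each term of $S(X,Y)$ is symmetric in $X$ and $Y$.

*Some $\mathfrak p_i$ contains exactly one of them.* By $(*)$, only pairs with $e_\mu,e_\nu\in\mathfrak p_i$ can contribute. If the other vector lies in some $\mathfrak p_{i'}$, these terms also vanish by $(*)$. If it lies in $\mathfrak v$, their sum vanishes by (6) and the last identity in (8). So $S(X,Y)=0$.

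*Both lie in $\mathfrak v$.* By $(*)$, only pairs $e_\mu,e_\nu$ inside one $\mathfrak p_i$ or inside $\mathfrak v$ contribute. On $\mathfrak v$, use the basis $\eta_\alpha f_\mu/\sqrt{n_\alpha t_\alpha}$, with $\{f_\mu\}$ orthonormal in $\mathfrak k$. Note that $m_i\rho(i)=(1/c_i-\lambda)/x_i^2$. For $Z\in\mathfrak k_l$, $W\in\mathfrak k$ and $\lambda=\lambda_l$, equations (6)–(8) give

$$S(\eta_jZ,\eta_kW)=t_j\,\sigma_{jk}\,\langle Z,W\rangle,$$

where

$$\sigma_{jk}=E(\rho\eta_jw_k)+\lambda\sum_{\alpha,\beta}\frac{E(\eta_\alpha\eta_\beta\eta_j)}{n_\alpha t_\alpha\,n_\beta t_\beta}\,E(\eta_\alpha\eta_\beta w_k+2C_\alpha\eta_\beta\eta_k). \tag{9}$$

The $\mathfrak k_l$ are mutually orthogonal. Hence **$S$ is symmetric if and only if $t_k\sigma_{kj}=t_j\sigma_{jk}$ for all $j<k$ and all $\lambda\in\Lambda$.**

### Step 4. A calculation in $\mathbb R^s$

It remains to show that $t_k\sigma_{kj}-t_j\sigma_{jk}=L_{jk}+R_{jk}$. Put

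$$\psi_j=\rho\eta_j+\lambda\sum_{\alpha,\beta}\frac{E(\eta_\alpha\eta_\beta\eta_j)}{n_\alpha t_\alpha\,n_\beta t_\beta}\,\eta_\alpha\eta_\beta .$$

By (2), $E(\eta_\alpha^2\eta_j)$ equals $n_\alpha$, $(1+A_j)n_j$ or $0$, according as $\alpha<j$, $\alpha=j$ or $\alpha>j$. For $\alpha<\beta$ we have $\eta_\alpha\eta_\beta=\eta_\alpha$, so only $\alpha=j$ contributes. Therefore

$$\psi_j=\chi_j+\frac{2\lambda}{t_j}\sum_{\beta>j}\frac{\eta_j}{n_\beta t_\beta},\qquad E(\psi_j)=E(\chi_j). \tag{10}$$

Fix $j<k$. By orthogonality and $\eta_j\eta_k=\eta_j$, only one term involving $C_\alpha$ survives in (9), and

$$\sigma_{jk}=E(\psi_jw_k)+\frac{2\lambda C_j}{t_jt_k},\qquad \sigma_{kj}=E(\psi_kw_j)+\frac{2\lambda C_j}{t_j^2}.$$

Substituting the definitions of $w_j$ and $w_k$ gives

$$t_k\sigma_{kj}-t_j\sigma_{jk}=L_{jk}(\lambda)+E\big(q\,(t_k\eta_j\psi_k-t_j\eta_k\psi_j)\big). \tag{11}$$

By (2) and (3),

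$$\eta_k\chi_j=\chi_j,\qquad \eta_j\chi_k=\chi_j+\lambda\Big(\frac1{M_{j+1}t_j^2}-\frac1{M_{k+1}t_k^2}+\sum_{j<\alpha\le k}\frac1{n_\alpha t_\alpha^2}\Big)\eta_j .$$

Together with (10), this shows that $t_k\eta_j\psi_k-t_j\eta_k\psi_j$ equals

$$(t_k-t_j)\chi_j+\lambda t_k\Big[\frac1{M_{j+1}t_j^2}-\frac1{M_{k+1}t_k^2}+\sum_{j<\alpha\le k}\frac1{n_\alpha}\Big(\frac1{t_\alpha^2}-\frac2{t_\alpha t_k}\Big)\Big]\eta_j .$$

By (3), $1/M_{k+1}=1/M_{j+1}-\sum_{j<\alpha\le k}1/n_\alpha$. Inserting this completes the squares and turns the bracket into $\varepsilon_{jk}$. So the last term of (11) is $R_{jk}(\lambda)$. ∎

## 3. Proof of the corollary

In case (a), the condition in the theorem is empty, and (LW) is empty or reads $0=0$.

If all the $t_j$ are equal, then $R_{jk}=0$. In case (b) we also have $\Lambda=\{\bar\lambda\}$, so the two criteria coincide.

In case (c) all the $x_n$ equal $1$, so again $R_{jk}=0$. Since $\sum_i\eta_j(i)=j+A_j$, the parameter $\lambda$ cancels in (4). This leaves $E(\chi_j)=E(z^{-1}\eta_j)$, where $z=(z_1,\dots,z_s)$. Thus

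$$L_{jk}=E(z^{-1}\eta_k)E(q\eta_j)-E(z^{-1}\eta_j)E(q\eta_k).$$

This does not depend on $\lambda$, so the two criteria coincide. These minors all vanish exactly when $z^{-1}$, $q$ and $1$ are linearly dependent. Multiplying by $z$ turns the three vectors into $1$, $y$ and $z$, the coefficient vectors of $B_{\mathfrak g}$, $Q$ and $-g_b$. ∎

## 4. Counterexamples to (LW)

**Example 1: both implications fail.** Let $G=\mathrm{SU}(2)^3$. In the $i$-th factor take a basis with $[X_i,Y_i]=Z_i$, $[Y_i,Z_i]=X_i$ and $[Z_i,X_i]=Y_i$. Let $K$ be the circle generated by $Z_1+Z_2+Z_3$. The space is aligned with $c_i=3$. It satisfies (R), because $K$ is abelian and rotates each plane $\mathfrak p_i=\operatorname{span}(X_i,Y_i)$ nontrivially.

Take $z=(1,1,1)$ and $y=(1,-1,0)$. Then $\eta_1=(1,-1,0)$, $\eta_2=(1,1,-2)$, $C_1=2/3$ and $C_2=0$. Condition (LW) becomes

$$x_1^{-2}+x_2^{-2}=2x_3^{-2}. \tag{12}$$

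We test this directly. Put $U=Z_1-Z_2$ and $V=Z_1+Z_2-2Z_3$. The vectors $X_i,Y_i,U,V$ form a $g$-orthogonal basis of $\mathfrak p$, with squared lengths $2x_i,2x_i,4t_1,12t_2$. Each $Z_i$ has $\mathfrak k$-component $(Z_1+Z_2+Z_3)/3$. The $\mathfrak p$-components of $Z_1,Z_2,Z_3$ are $U/2+V/6$, $-U/2+V/6$ and $-V/3$.

Let $\omega$ be the invariant 2-form with $\omega(U,V)=6$ and kernel $\mathfrak p_1\oplus\mathfrak p_2\oplus\mathfrak p_3$. The table lists, up to permutation, all components of $d\omega$ that can be nonzero, with the matching components of $H_Q$.

| | $i=1$ | $i=2$ | $i=3$ |
|---|---|---|---|
| $d\omega(X_i,Y_i,U)$ | $1$ | $1$ | $-2$ |
| $H_Q(X_i,Y_i,U)$ | $-10/3$ | $-10/3$ | $-4/3$ |
| $d\omega(X_i,Y_i,V)$ | $-3$ | $3$ | $0$ |
| $H_Q(X_i,Y_i,V)$ | $-2$ | $2$ | $0$ |

Full contraction gives $g(H_Q,d\omega)=-D/(4t_1t_2)$, where

$$D=t_2\,(5x_1^{-2}+5x_2^{-2}-4x_3^{-2})-3t_1\,(x_1^{-2}+x_2^{-2}).$$

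For $(x_1,\dots,x_5)=(1,1,1,1,2)$, condition (12) holds but $D=6$. So $H_Q$ is not orthogonal to the exact form $d\omega$, and **$H_Q$ is not harmonic although (LW) holds**. This also contradicts [LW1, Corollary 7.12(i)].

For the other implication, note that $\Lambda=\{0\}$ and $L_{12}(0)+R_{12}(0)=D/9$, in agreement with the direct calculation. For $(x_1,\dots,x_5)=(1,1,2,3,2)$ we have $D=0$, while (12) fails. By the theorem, **$H_Q$ is harmonic although (LW) fails**.

**Example 2: the conditions cannot be averaged.** Let $G=\mathrm{SU}(3)^3$, and let $K$ be the diagonal copy of $\mathrm S(\mathrm U(2)\times\mathrm U(1))$. Then $c_i=3$, $\Lambda=\{0,2/9\}$ and $\bar\lambda=1/6$. Hypothesis (R) holds, because $\mathfrak p_1,\mathfrak p_2,\mathfrak p_3$ are irreducible of dimension 4.

Take $z=(\frac34,\frac34,\frac32)$, $y=(1,-1,0)$ and $(x_1,\dots,x_5)=(1,1,1/\sqrt3,1,1)$. Then $\eta_2=(1,1,-1)$, $C_1=2/3$, $C_2=0$ and $R_{12}=0$. By (4),

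$$L_{12}(\lambda)=\tfrac23\big(2\lambda-\tfrac13\big).$$

This vanishes at $\bar\lambda$ but at neither point of $\Lambda$. So (LW) holds, and $H_Q$ is not harmonic.

## 5. Comparison with the original argument

The two examples correspond to two separate steps in [LW1].

1. The proof of Proposition 7.3 discards the summand $Q([\cdot,\cdot],\cdot)$ of $H_Q$ because it is $g_b$-coclosed. It need not be $g$-coclosed, and its contribution is exactly $R_{jk}$.
2. Lemma 7.2(iii) reduces to test forms given by a single skew matrix for all of $\mathfrak k$. In fact each ideal $\mathfrak k_l$ admits its own matrix. A single matrix detects only the average over $\Lambda$.

The argument in [LW1, §§6–7] uses a table of structure constants, a description of the invariant 2-forms (the reason for assuming (R)), a Casimir identity quoted from another paper, and several pages of multi-index sums. Here the symmetry of $S$ makes it unnecessary to describe the invariant 2-forms. The traces (8) dispose of all sums over Lie algebra bases at once. The rest follows from the identities (2) and (3), including the term omitted in [LW1].

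The decomposition of $\mathfrak p$, the proof that $H_Q$ is closed, and the standard device of pairing $H_Q$ with $d\omega$ are taken from [LW1]. Describing copies of the adjoint representation by vectors in $\mathbb R^s$, multiplied coordinatewise, is familiar from work on Ledger–Obata spaces [NN]. No result of these papers is assumed in the proofs above.

## References

[Gu] V. Gutiérrez, *Generalized Ricci flow on aligned homogeneous spaces*, arXiv:2401.03332.

[La] J. Lauret, *Compact homogeneous complex manifolds*, arXiv:2608.30747.

[LW1] J. Lauret and C. Will, *Harmonic 3-forms on compact homogeneous spaces*, J. Geom. Anal. 33 (2023); arXiv:2210.07662. All statements and numbering quoted here refer to the arXiv version.

[LW2] J. Lauret and C. Will, *Bismut Ricci flat generalized metrics on compact homogeneous spaces (including a Corrigendum)*, arXiv:2301.02335.

[NN] Y. Nikolayevsky and Yu. G. Nikonorov, *On invariant Riemannian metrics on Ledger–Obata spaces*, Manuscripta Math. 158 (2019), 353–370; arXiv:1707.07115.
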